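\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
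\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Orbit spaces of proper actions]{Orbit spaces of proper actions\\on metrisable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which spaces of finite local dimension are orbit spaces
  of proper actions of \(\sigma\)-compact, locally compact groups on
  metrisable spaces: they are the regular, locally metrisable spaces
  with a point-countable base.  Our main result realises every such
  space of local dimension at most~\(n\) through a free action
  of~\(\R^{n+1}\).  We show that~\(\R^n\) does not suffice.  For
  \(n=0\), any non-compact, second countable group may be used.
  Properness is understood in the sense of Palais.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Which topological spaces are orbit spaces of proper group actions on
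metrisable spaces?  For a compact group, we get exactly the metrisable
spaces.  Palais~\cite{Palais} introduced proper actions to carry the
theory of compact transformation groups over to non-compact groups.
The same answer is predicted for them by a conjecture that goes back
to H\'ajek~\cite{Hajek} and Abels~\cite{Abels:Parallelizability},
see~\cite{Antonyan}.  We show that the class of orbit spaces is much
larger, and we identify its finite-dimensional members.

Let a \(\sigma\)-compact, locally compact group act properly on a
metrisable space.  It is not hard to see that the orbit space is
regular, locally metrisable, and has a point-countable base.  Our main
result, Theorem~\ref{the:realisation}, says that there is no further
restriction in finite dimension.  Every space with these three
properties and of local dimension at most~\(n\) is the orbit space of
a free, proper action of~\(\R^{n+1}\) on a metrisable space.  If
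\(n=0\), then any non-compact, second countable, locally compact group
will do.  The exponent~\(n+1\) is optimal for every~\(n\) by
Theorem~\ref{the:lower_bound}.  So the class of orbit spaces
of~\(\R^d\) grows strictly with~\(d\).

Our method is to describe a principal bundle over a space~\(Y\) by a
cocycle on the \v{C}ech groupoid of a cover by metrisable open
subsets.  The total space is metrisable if the cocycle tends to
infinity in a suitable sense.  We cannot build such a cocycle with
partitions of unity on~\(Y\) because~\(Y\) need not be paracompact.
Instead, we exhaust the \v{C}ech groupoid by subgroupoids with finite
orbits.  This writes~\(Y\) as an infinitely iterated quotient in which
all intermediate spaces are metrisable.  We then construct the cocycle
in stages, using a general position argument with estimates that do
not depend on the previous stages.

Earlier work gives conditions under which the orbit space is
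metrisable or, equivalently, an invariant metric exists.
Palais~\cite{Palais} treats Lie groups acting on separable spaces.
Antonyan and de~Neymet~\cite{Antonyan-deNeymet} allow separable,
locally compact groups and locally separable spaces; see
also~\cite{Biller}.  Antonyan~\cite{Antonyan} proves that the quotient
of a paracompact group by a locally compact subgroup is paracompact.
In view of these results, the spaces on which our groups act cannot be
locally separable unless the orbit space is metrisable.

The closest relative of our main result is Ponomarev's
theorem~\cite{Ponomarev} that any Hausdorff space with a
point-countable base is the image of a metrisable space under an open
map with separable fibres.  That map is usually not locally trivial
and involves no group.  Asking for a principal bundle is what brings
dimension into play.  The outcome resembles Jouanolou's
device~\cite{Jouanolou} in algebraic geometry, where a bundle of
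affine spaces has a better total space than its base.

Two cases remain outside our classification.  We do not consider
groups that are not \(\sigma\)-compact.  And for spaces of infinite
local dimension, we only prove a realisation theorem with the Hilbert
space~\(\ell^2\) as structure group.  No~\(\R^d\) can replace it, and
we do not know whether other locally compact groups can.

Section~\ref{sec:proper_actions} recalls proper actions and derives
the necessary conditions on their orbit spaces.
Section~\ref{sec:cocycles} gives a metrisability criterion for
principal bundles in terms of cocycles.  Section~\ref{sec:relations}
constructs the exhaustion of the \v{C}ech groupoid.  The realisation
theorem is proved in Section~\ref{sec:realisation}, and the optimality
of the exponent in Section~\ref{sec:lower_bound}.
Section~\ref{sec:applications} collects some consequences.

\section{Proper actions and their orbit spaces}
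\label{sec:proper_actions}

Groups are Hausdorff, and regular spaces are Hausdorff by convention.
We often use that a space is regular if each point has a closed,
metrisable neighbourhood.  We write~\(\dim\) for the covering
dimension.  A continuous map is \emph{perfect} if it is closed and has
compact fibres.  A family of subsets is \emph{point-countable} if each
point lies in at most countably many of its members.  We need the
following classical results.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:Stone} Every open cover of a metrisable space has an
  open refinement that is locally finite and \(\sigma\)-discrete.
  Hence a metrisable space has a \(\sigma\)-discrete base, and a
  locally bounded real function on it is dominated by a continuous
  one.  A regular space with a \(\sigma\)-locally finite base is
  metrisable.  See \cite[\S4.4]{Engelking:Topology}.
\item\label{T:perfect} The image of a metrisable space under a perfect
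  map is metrisable, see \cite[\S4.4]{Engelking:Topology}.
\item\label{T:dim} Let~\(Z\) be metrisable.  Then \(\dim Z\le n\)
  if~\(Z\) is a countable union of closed subsets of dimension at
  most~\(n\), or if each point has a neighbourhood of dimension at
  most~\(n\).  Subspaces of~\(Z\) have dimension at most~\(\dim Z\).
  If \(\dim Z\le0\), then each open cover is refined by a partition
  into clopen sets.  If \(\dim Z\le n\), then any continuous map from
  a closed subset of~\(Z\) to the sphere~\(S^n\) extends to~\(Z\).
  See \cite[Chapters 3 and~4]{Engelking:Dimension}.
\item\label{T:Dugundji} A continuous map from a closed subset of a
  metrisable space to a normed space extends to the whole space.  So
  does a continuous map to the unit sphere of an infinite-dimensional
  normed space.  See~\cite{Dugundji}.
\end{enumerate}

\begin{definition}[\cite{Palais}]
  \label{def:proper_action}
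  Let a locally compact group~\(G\) act continuously on a completely
  regular space~\(X\).  A subset \(A\subseteq X\) is \emph{small} if
  each point of~\(X\) has a neighbourhood~\(V\) for which
  \(\{g\in G\mid gV\cap A\neq\emptyset\}\) is relatively compact.  The
  action is \emph{proper} if each point has a small neighbourhood.
\end{definition}

\begin{definition}
  \label{def:admissible}
  A space is \emph{admissible} if it is regular, locally metrisable,
  and has a point-countable base.  A space has \emph{local dimension
    at most~\(n\)} if all its metrisable open subsets have dimension
  at most~\(n\).
\end{definition}

By~\ref{T:dim}, a locally metrisable space has local dimension at
most~\(n\) if and only if each point has a metrisable neighbourhood of
dimension at most~\(n\).  A regular space is admissible if and only if
it has a point-countable cover by metrisable open subsets.  Indeed,
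the metrisable members of a point-countable base form such a cover,
and the union of \(\sigma\)-discrete bases for the members of such a
cover is a point-countable base.

The following proposition combines standard arguments; its first step
is \cite[Proposition~1.4]{Abels:Universal}.

\begin{proposition}
  \label{pro:necessary}
  Let a \(\sigma\)-compact, locally compact group~\(G\) act properly
  on a metrisable space~\(X\).  Then the orbit space \(X/G\) is
  admissible.
\end{proposition}

\begin{proof}
  The projection \(p\colon X\to X/G\) is open.  Let~\(A\) be a closed,
  small neighbourhood of a point~\(x\), and let \(C\subseteq A\) be
  closed.  Any \(x'\in X\) has a neighbourhood~\(V\) for which
  \(\{g\mid gV\cap A\neq\emptyset\}\) lies in a compact set~\(K\).
  Then \(GC\cap V=K^{-1}C\cap V\), and~\(K^{-1}C\) is closed.
  So~\(GC\) is closed.  The set \(A\cap Gx'=A\cap Kx'\) is compact.
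  Thus \(p|_A\colon A\to X/G\) is perfect.  By~\ref{T:perfect},
  \(p(A)\) is a closed, metrisable neighbourhood of~\(p(x)\).  Hence
  \(X/G\) is regular and locally metrisable.

  The images of the members of a \(\sigma\)-discrete base of~\(X\)
  form a base of~\(X/G\).  It is point-countable because an orbit is
  \(\sigma\)-compact and so meets only countably many members of a
  discrete family.
\end{proof}

Admissible spaces may be far from metrisable.  The next example is a
variant of a space of Heath~\cite{Heath}.

\begin{example}
  \label{exa:not_metacompact}
  Let~\(\mathcal D\) be the set of countably infinite subsets
  of~\([0,1]\), and let \(Y\defeq[0,1]\sqcup\mathcal D\).  The points
  of~\(\mathcal D\) are isolated, and \(t\in[0,1]\) has the basic
  neighbourhoods
  \[
  V(t,k)\defeq\{t\}\cup\{A\in\mathcal D\mid t\in A,\ \diam A\le1/k\},
  \qquad k\ge1.
  \]
  If \(1/k'<\abs{t-t'}\), then \(V(t',k')\) is disjoint
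  from~\(V(t,1)\).  So each~\(V(t,k)\) is clopen, as is each point
  of~\(\mathcal D\).  The space~\(V(t,1)\) is regular and first
  countable with only one non-isolated point, hence metrisable of
  dimension~\(0\).  These sets form a point-countable cover.
  Thus~\(Y\) is admissible and of local dimension~\(0\).

  This cover has no point-finite open refinement.  Indeed, an open
  refinement has distinct members~\(W_t\) with
  \(V(t,k_t)\subseteq W_t\subseteq V(t,1)\) for suitable~\(k_t\).  Some
  value~\(k\) is taken by infinitely many~\(k_t\).  So there is
  \(A\in\mathcal D\) with \(\diam A\le1/k\) and \(k_t=k\) for all
  \(t\in A\).  The point~\(A\) lies in~\(W_t\) for all \(t\in A\).
\end{example}

\section{Cocycles on \v{C}ech groupoids}
\label{sec:cocycles}

Let~\(Y\) be an admissible space and let \((U_\alpha)_{\alpha\in I}\)
be a point-countable cover by metrisable open subsets.  The
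topological sum \(M\defeq\bigsqcup_{\alpha\in I}U_\alpha\) is
metrisable.  We write its points as~\((y,\alpha)\) with
\(y\in U_\alpha\).  The canonical map \(q\colon M\to Y\) is a
surjective local homeomorphism.  If~\(Y\) has local dimension at
most~\(n\), then \(\dim M\le n\).  The \emph{\v{C}ech groupoid} of the
cover is the equivalence relation
\[
R\defeq\{(m,m')\in M\times M\mid q(m)=q(m')\}
\cong\bigsqcup_{\alpha,\beta\in I}U_\alpha\cap U_\beta.
\]
It is closed in~\(M\times M\), and its coordinate projections
\(\pr_1,\pr_2\colon R\to M\) are local homeomorphisms.  The
diagonal~\(\Delta\) is clopen in~\(R\).  For \(E,E'\subseteq R\), let
\(E^{-1}\) be the flip of~\(E\) and let
\[
EE'\defeq\{(m,m'')\mid (m,m')\in E\text{ and }(m',m'')\in E'
\text{ for some }m'\}.
\]
Products of open subsets are open.  Interiors of subsets of~\(R\) are
taken in~\(R\).

A \emph{sheet} is a subset of~\(M\) of the form \(C\times\{\alpha\}\),
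where \(C\subseteq U_\alpha\) is closed in~\(Y\).  So~\(q\) restricts
to a closed embedding on each sheet.  Since~\(Y\) is regular, each
point of~\(M\) has a neighbourhood base of sheets.

\begin{definition}
  \label{def:proper_subset}
  A subset \(E\subseteq R\) is \emph{proper} if any sequence in~\(E\)
  whose first or second coordinates converge in~\(M\) has a
  subsequence that converges in~\(E\).
\end{definition}

A proper subset is closed.  The coordinate projections restrict to
closed maps on it, and these have finite fibres because the fibres
of~\(q\) are closed and discrete.  Closed subsets, flips, finite
unions and products of proper subsets are proper; for products, pass
to a subsequence twice.

In the rest of this section, \(G\) is either a second countable,
locally compact group or a separable real Hilbert space.  A subset
of~\(G\) is \emph{bounded} if it is relatively compact in the first
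case and norm bounded in the second case.  In both cases, \(G\) is
metrisable and has a countable base of bounded sets.  Convergent
sequences, and products and inverses of bounded sets are bounded.

\begin{definition}
  \label{def:cocycle}
  A \emph{cocycle} is a continuous map \(c\colon R\to G\) with
  \(c(m,m')c(m',m'')=c(m,m'')\) whenever \(q(m)=q(m')=q(m'')\).  It is
  \emph{proper} if the preimage of each bounded set is contained in a
  proper subset of~\(R\).
\end{definition}

A cocycle defines a principal \(G\)-bundle \(p\colon X_c\to Y\) in the
usual way: \(X_c\) is the quotient of \(G\times M\) by the
identifications \((g,m)\sim(g\,c(m,m'),m')\) for \((m,m')\in R\),
and~\(G\) acts by left multiplication.  The quotient map
\(\Phi\colon G\times M\to X_c\) restricts to homeomorphisms from
\(G\times U_\alpha\) onto the open subsets~\(p^{-1}(U_\alpha)\).  The
action is free and has the orbit space~\(Y\).

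\begin{proposition}
  \label{pro:bundle}
  If~\(c\) is a proper cocycle, then~\(X_c\) is metrisable.  If~\(G\)
  is locally compact, then its action on~\(X_c\) is proper for any
  cocycle~\(c\).
\end{proposition}

\begin{proof}
  If~\(V\) is a sheet, then \(\Phi(G\times V)=p^{-1}(q(V))\) is closed
  and metrisable.  So each point of~\(X_c\) has a closed, metrisable
  neighbourhood.  Hence~\(X_c\) is completely regular and first
  countable.

  Let~\(c\) be proper.  Let \(O\subseteq G\) be bounded and
  let~\(\mathcal A\) be a locally finite family of subsets of~\(M\).
  We claim that the family \((\Phi(O\times A))_{A\in\mathcal A}\) is
  locally finite in~\(X_c\).  Otherwise, there are distinct
  \(A_i\in\mathcal A\) and \((g_i,m_i)\in O\times A_i\) such that
  \(\Phi(g_i,m_i)\) converges to some \(\Phi(g,m)\).  Since~\(\Phi\)
  is a local homeomorphism, we may write
  \(\Phi(g_i,m_i)=\Phi(g_i',m_i')\) for large~\(i\) with
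  \((g_i',m_i')\to(g,m)\).  The sequence \(c(m_i,m_i')=g_i^{-1}g_i'\)
  is bounded.  So the pairs \((m_i,m_i')\) lie in a proper subset, and
  a subsequence of~\((m_i)\) converges.  This is impossible
  because~\(\mathcal A\) is locally finite.

  Now let~\(O\) run through a countable base of bounded sets for~\(G\)
  and let~\(A\) run through a \(\sigma\)-discrete base for~\(M\).  The
  sets \(\Phi(O\times A)\) form a base for~\(X_c\), which is
  \(\sigma\)-locally finite by the claim.  So~\(X_c\) is metrisable
  by~\ref{T:Stone}.

  Finally, let~\(G\) be locally compact.  It suffices to show that
  \(A\defeq\Phi(K\times V)\) is small if \(K\subseteq G\) is compact
  and \(V\subseteq U_\alpha\) is a sheet.  The complement of
  \(p^{-1}(q(V))\) is open, invariant and disjoint from~\(A\).  A point
  in \(p^{-1}(q(V))\) has a neighbourhood \(\Phi(K'\times U_\alpha)\)
  with compact~\(K'\).  Its translate by~\(g\) meets~\(A\) only if
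  \(g\in K(K')^{-1}\).
\end{proof}

\section{Proper equivalence relations}
\label{sec:relations}

We keep the notation of Section~\ref{sec:cocycles}.  A \emph{proper
  equivalence relation} is a proper subset of~\(R\) that is an
equivalence relation on all of~\(M\).  We are going to exhaust~\(R\)
by such relations.  This needs no assumption on the dimension.

\begin{lemma}
  \label{lem:quotient}
  Let~\(S\) be a proper equivalence relation.  The quotient map
  \(\pi\colon M\to M/S\) is closed and has finite fibres, and \(M/S\)
  is metrisable.  Each point of~\(M/S\) has an open neighbourhood
  whose preimage is covered by finitely many sheets.
\end{lemma}

\begin{proof}
  The classes of~\(S\) are finite.  The saturation of a closed subset
  \(C\subseteq M\) is \(\pr_1(S\cap(M\times C))\), which is closed.
  So~\(\pi\) is perfect, and~\ref{T:perfect} applies.  Let
  \(V_1,\dotsc,V_j\) be sheets whose interiors cover a given class.
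  The complement of \(\pi(M\setminus\bigcup_l\Int V_l)\) is the
  required neighbourhood.
\end{proof}

\begin{lemma}
  \label{lem:thickening}
  Any proper equivalence relation~\(S\) lies in the interior of a
  proper equivalence relation~\(S'\).  If \(\dim M\le0\), then~\(S'\)
  may be chosen open in~\(R\).
\end{lemma}

\begin{proof}
  Let \(\varrho\le1\) be a compatible metric on \(N\defeq M/S\).  For
  \(\nu\in N\), choose an open neighbourhood~\(O_\nu\) whose preimage
  is covered by \(j_\nu\ge1\) sheets.  Let \(r_\nu\colon N\to[0,1]\)
  be the distance to \(N\setminus O_\nu\), or~\(1\) if this set is
  empty.  The function
  \[
  \varepsilon\defeq\sup_{\nu\in N}4^{-j_\nu}r_\nu
  \]
  is strictly positive and \(1\)-Lipschitz.  We pull \(\varrho\),
  \(r_\nu\) and~\(\varepsilon\) back to~\(M\) without changing
  notation.  The relation
  \[
  T\defeq\bigl\{(m,m')\in R\bigm|
  \varrho(m,m')\le\min\{\varepsilon(m),\varepsilon(m')\}\bigr\}
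  \]
  is closed and symmetric, and its interior contains~\(S\).  Let
  \(S'\defeq\bigcup_{i\ge1}T^i\) be the equivalence relation that it
  generates.  We must show that~\(S'\) is proper.

  Fix \(m\in M\).  There is~\(\nu\) with
  \(\varepsilon(m)<2\cdot4^{-j}r_\nu(m)\), where \(j\defeq j_\nu\).
  This inequality persists on a neighbourhood~\(W\) of~\(m\).  Let
  \(V_1,\dotsc,V_j\) be sheets that cover the preimage of~\(O_\nu\).
  Consider a chain \(m_0,m_1,\dotsc\) with \(m_0\in W\) and
  \((m_i,m_{i+1})\in T\).  Then
  \(\varepsilon(m_{i+1})\le2\varepsilon(m_i)\).  Hence
  \[
  \varrho(m_0,m_i)\le(2^i-1)\varepsilon(m_0)
  <2^{j+1}4^{-j}r_\nu(m_0)\le r_\nu(m_0)
  \qquad\text{for }i\le j.
  \]
  So \(m_i\in V_1\cup\dotsb\cup V_j\) for \(i\le j\).  All~\(m_i\)
  have the same image in~\(Y\), and~\(q\) is injective on each sheet.
  Therefore, a chain with~\(j\) steps must contain a repetition.  It
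  follows that
  \begin{equation}
    \label{eq:locally_bounded_chains}
    S'\cap(W\times M)=T^j\cap(W\times M)
    \subseteq W\times(V_1\cup\dotsb\cup V_j).
  \end{equation}

  Let \((m_i,m_i')\) be a sequence in~\(T\) with \(m_i\to m\).
  By~\eqref{eq:locally_bounded_chains}, a subsequence of~\((m_i')\)
  lies in a single sheet.  It converges because
  \(q(m_i')=q(m_i)\to q(m)\) and~\(q\) is a closed embedding on this
  sheet.  Since~\(m\) is arbitrary and~\(T\) is closed and symmetric,
  \(T\) is proper.  Then so are its powers.  Now the equality
  in~\eqref{eq:locally_bounded_chains} shows that~\(S'\) is proper.

  If \(\dim M\le0\), then \(\dim R\le0\).  So there is a clopen,
  symmetric subset \(C\subseteq R\) with \(S\subseteq C\subseteq S'\).
  It is proper.  The equivalence relation \(\bigcup_i C^i\) is open.
  It agrees with~\(C^j\) on \(W\times M\) because the \(S'\)-class of a
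  point in~\(W\) has at most~\(j\) elements.  Thus it is proper as
  well, and we use it instead of~\(S'\).
\end{proof}

Point-countability enters only through the next lemma.  It is a
topological version of the familiar fact that a countable Borel
equivalence relation is a countable union of graphs.

\begin{lemma}
  \label{lem:sigma_proper}
  The groupoid~\(R\) is a countable union of proper subsets.
\end{lemma}

\begin{proof}
  Let \(\bigcup_{l\in\N}\mathcal B_l\) be a base for~\(M\), where
  each~\(\mathcal B_l\) is a discrete family of non-empty sets.  For
  each member~\(B\), there are at most countably many \(\alpha\in I\)
  with \(q(\overline B)\subseteq U_\alpha\).  List them as a finite or
  infinite sequence~\(\alpha(B,j)\).  Let~\(A_{l,j}\) be the set of
  all pairs \(\bigl(m,(q(m),\alpha(B,j))\bigr)\), where
  \(B\in\mathcal B_l\), \(\alpha(B,j)\) is defined, and
  \(m\in\overline B\).  Since~\(\mathcal B_l\) is discrete, this is the
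  graph of a continuous map from a closed subset of~\(M\) to~\(M\).
  The sets~\(A_{l,j}\) cover~\(R\).  So do the sets
  \(A_{l,j}\cap A_{l',j'}^{-1}\), and these are proper.
\end{proof}

A proper subset may generate an equivalence relation with infinite
classes.  We avoid this by using only arrows that start in a closed
transversal.

\begin{proposition}
  \label{pro:exhaustion}
  There are proper equivalence relations \(R_0,R_1,\dotsc\) with
  \(R_0=\Delta\), \(R_k\subseteq\Int R_{k+1}\) and
  \(\bigcup_kR_k=R\).  If \(\dim M\le0\), they may be chosen open.
\end{proposition}

\begin{proof}
  Well-order~\(I\) and let \(F\subseteq M\) be the set of
  all~\((y,\alpha)\) with \(y\notin U_\beta\) for \(\beta<\alpha\).
  This set is closed and meets each fibre of~\(q\) exactly once.
  Write \(R=\bigcup_{k\in\N}E_k\) with proper subsets~\(E_k\).
  Given~\(R_k\), let
  \[
  P\defeq\bigl((E_k\cup\Delta)\cap(F\times M)\bigr)R_k,\qquad
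  S\defeq R_k\cup P^{-1}P.
  \]
  Both sets are proper.  For \(f\in F\), the set
  \(\{m\mid(f,m)\in P\}\) contains~\(f\) and is a union of
  \(R_k\)-classes.  On the fibre of~\(q\) through~\(f\), the
  relation~\(S\) merges these classes into one and leaves the other
  classes unchanged.  So~\(S\) is a proper equivalence relation.  It
  contains \(R_k\) and \(E_k\cap(F\times M)\).  We get~\(R_{k+1}\) by
  applying Lemma~\ref{lem:thickening} to~\(S\).

  The union of the~\(R_k\) is an equivalence relation that contains
  \(R\cap(F\times M)\).  Hence it is~\(R\).
\end{proof}

\section{Realising orbit spaces}
\label{sec:realisation}

\begin{theorem}[Realisation of orbit spaces]
  \label{the:realisation}
  Let \(n\ge0\) and let~\(Y\) be a topological space of local
  dimension at most~\(n\).  The following are equivalent:
  \begin{enumerate}
  \item\label{en:some_group} \(Y\) is the orbit space of a proper
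    action of some \(\sigma\)-compact, locally compact group on a
    metrisable space;
  \item\label{en:admissible} \(Y\) is regular, locally metrisable, and
    has a point-countable base;
  \item\label{en:vector_group} for each \(d\ge n+1\), \(Y\) is the
    orbit space of a free, proper action of~\(\R^d\) on a metrisable
    space.
  \end{enumerate}
  If \(n=0\), then these are also equivalent to the following:
  \begin{enumerate}[resume]
  \item\label{en:any_group} for each non-compact, second countable,
    locally compact group~\(G\), \(Y\) is the orbit space of a free,
    proper action of~\(G\) on a metrisable space.
  \end{enumerate}
\end{theorem}

Condition~\ref{en:admissible} mentions no group, and the action
in~\ref{en:some_group} may have arbitrary compact stabilisers.  So the
theorem says, in particular, that free actions of vector groups
already produce all orbit spaces of finite local dimension.

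Both \ref{en:vector_group} and~\ref{en:any_group}
imply~\ref{en:some_group}, which implies~\ref{en:admissible} by
Proposition~\ref{pro:necessary}.  So let~\(Y\) be admissible, and
choose \(M\) and~\(R\) as in Section~\ref{sec:cocycles}.  By
Proposition~\ref{pro:bundle}, it remains to find proper cocycles
on~\(R\).  We do this in Propositions \ref{pro:vector_cocycle}
and~\ref{pro:zero_dim_cocycle}.

\subsection{Vector-valued cocycles}
\label{sec:vector_cocycles}

Let~\(H\) be a non-zero, separable real Hilbert space.  \emph{We
  assume that \(\dim H>\dim M\) or that~\(H\) has infinite dimension.}
For \(h\colon M\to H\) and \((m,m')\in R\), let
\(\partial h(m,m')\defeq h(m')-h(m)\).

\begin{lemma}
  \label{lem:push_off}
  Let~\(Z\) be homeomorphic to a subspace of~\(M\), and let
  \(f\colon Z\to H\) and \(\varepsilon\colon Z\to(0,\infty)\) be
  continuous.  There is a continuous map \(g\colon Z\to H\) with
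  \(\norm g\le2\varepsilon\) and \(\norm{f+g}\ge\varepsilon\).
\end{lemma}

\begin{proof}
  By \ref{T:dim} or~\ref{T:Dugundji}, the map \(f/\norm f\) on the
  closed set \(\{\norm f\ge\varepsilon\}\) extends to a continuous
  map~\(u\) from~\(Z\) to the unit sphere of~\(H\).  Take
  \(g\defeq\max\{\norm f,\varepsilon\}u-f\).
\end{proof}

The important point in the next lemma is that the bound~\(\mu\) is
chosen before~\(f\).

\begin{lemma}
  \label{lem:separation}
  Let \(S\subseteq S'\) be proper equivalence relations, let
  \(D\subseteq S'\setminus S\) be closed in~\(R\), and let
  \(\lambda\colon D\to[0,\infty)\) be continuous.  There is a
  continuous function \(\mu\colon M\to(0,\infty)\) with the following
  property.  For any continuous map \(f\colon D\to H\), there is a
  continuous, \(S\)-invariant map \(h\colon M\to H\) with
  \[
  \norm h\le\mu\quad\text{on }M,\qquad
  \norm{f+\partial h}\ge\lambda\quad\text{on }D.
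  \]
\end{lemma}

\begin{proof}
  Let \(\pi\colon M\to N\defeq M/S\) and
  \(\pi'\colon M\to N'\defeq M/S'\) be the quotient maps.  Define
  \[
  a\defeq\pi\circ\pr_1|_D,\qquad
  b\defeq\pi\circ\pr_2|_D,\qquad
  t\defeq\pi'\circ\pr_1|_D=\pi'\circ\pr_2|_D.
  \]
  These maps are closed and have finite fibres by
  Lemma~\ref{lem:quotient} and because~\(D\) is proper.  The map~\(t\)
  factors through both \(a\) and~\(b\).  Call a closed subset
  \(Z\subseteq D\) \emph{good} if~\(b|_Z\) is injective and
  \(a(Z)\cap b(Z)=\emptyset\).  Closed subsets of good sets are good.

  Any \((m,m')\in D\) has a good neighbourhood.  Indeed,
  \(\pi(m)\neq\pi(m')\).  So there are sheets \(V\) and~\(V'\) that
  are neighbourhoods of \(m\) and~\(m'\) with
  \(\pi(V)\cap\pi(V')=\emptyset\).  A point of
  \(D\cap(V\times V')\) is determined by its image in~\(Y\) and hence
  by its image under~\(b\).  So this set is good.

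  Since~\(t\) is closed with finite fibres, each point of~\(N'\) has a
  neighbourhood whose \(t\)-preimage is covered by finitely many good
  sets, and on which preimage~\(\lambda\) is bounded.
  By~\ref{T:Stone}, there is a locally finite cover of~\(N'\) by
  closed sets with these two properties, which is a disjoint union of
  discrete families~\(\mathcal C_l\) for \(l\in\N\).  For each
  member~\(C\), write \(t^{-1}(C)=\bigcup_{j\in\N}Z_{C,j}\) with good
  sets~\(Z_{C,j}\), almost all of them empty.  The sets
  \(\bigcup_{C\in\mathcal C_l}Z_{C,j}\) for \(l,j\in\N\) are good
  because~\(\mathcal C_l\) is discrete and~\(t\) factors through \(a\)
  and~\(b\).  List them as \(Z_1,Z_2,\dotsc\).  They cover~\(D\), and
  the sequence \((t(Z_i))_{i\ge1}\) is locally finite in~\(N'\).
  So~\ref{T:Stone} gives a continuous function
  \(\mu\colon N'\to(0,\infty)\) with
  \begin{equation}
    \label{eq:choice_mu}
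    \mu(t(z))\ge3\cdot8^i\lambda(z)
    \qquad\text{for all }i\ge1,\ z\in Z_i.
  \end{equation}
  We also view~\(\mu\) as a function on \(N\), \(M\) and~\(D\), and we
  let \(\varepsilon_i\defeq8^{-i}\mu\).

  Now let~\(f\) be given and put \(f_0\defeq f\).  We construct
  continuous maps \(h_i\colon N\to H\) for \(i\ge1\) such that
  \(\norm{h_i}\le2\varepsilon_i\) and such that
  \(f_i\defeq f_{i-1}+h_i\circ b-h_i\circ a\) satisfies
  \(\norm{f_i}\ge\varepsilon_i\) on~\(Z_i\).  The maps \(\pr_2\)
  and~\(b\) are injective and closed on~\(Z_i\), hence closed
  embeddings.  So Lemma~\ref{lem:push_off} gives \(g\colon Z_i\to H\)
  with \(\norm g\le2\varepsilon_i\) and
  \(\norm{f_{i-1}+g}\ge\varepsilon_i\).  Let \(h_i\) be
  \(g\circ(b|_{Z_i})^{-1}\) on~\(b(Z_i)\) and~\(0\) on~\(a(Z_i)\).
  These two sets are closed and disjoint.  Extend~\(h_i\) to~\(N\)
  by~\ref{T:Dugundji}, and then retract its values radially onto the
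  ball of radius~\(2\varepsilon_i\).  The resulting map has the
  required properties.

  The series \(h\defeq\sum_{i\ge1}h_i\circ\pi\) converges locally
  uniformly.  Its sum is continuous and \(S\)-invariant, and
  \(\norm h\le\frac27\mu\).  On~\(Z_i\), we get
  \[
  \norm{f+\partial h}\ge\varepsilon_i-4\sum_{l>i}\varepsilon_l
  =\tfrac37\varepsilon_i\ge\lambda
  \]
  by~\eqref{eq:choice_mu}.
\end{proof}

\begin{proposition}
  \label{pro:vector_cocycle}
  There is a proper cocycle \(R\to H\).
\end{proposition}

\begin{proof}
  Choose~\((R_k)\) as in Proposition~\ref{pro:exhaustion}.  For
  \(k\ge0\), let
  \[
  D_k\defeq R_{k+2}\setminus\Int R_{k+1}.
  \]
  This is a closed subset of~\(R\) contained in
  \(R_{k+2}\setminus R_k\).  We apply Lemma~\ref{lem:separation} with
  \(S=R_k\), \(S'=R_{k+2}\) and \(D=D_k\), using different
  functions~\(\lambda\) for odd and even~\(k\).  For odd~\(k\), we
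  take the constant function~\(k\) and call the resulting
  bound~\(\mu_k\).  Let \(\mu_{-1}\defeq0\).  For even~\(k\), we take
  \[
  \lambda_k(m,m')\defeq
  k+\mu_{k-1}(m)+\mu_{k-1}(m')+\mu_{k+1}(m)+\mu_{k+1}(m').
  \]

  We now choose continuous, \(R_k\)-invariant maps
  \(h_k\colon M\to H\) in the order
  \(h_0,h_2,h_1,h_4,h_3,h_6,h_5,\dotsc\).  If~\(k\) is even, then
  the~\(h_j\) with \(j\le k-2\) are already known.  The lemma
  gives~\(h_k\) with
  \begin{equation}
    \label{eq:even_step}
    \Bigl\lVert\partial h_k+\sum_{j\le k-2}\partial h_j\Bigr\rVert
    \ge\lambda_k\qquad\text{on }D_k.
  \end{equation}
  If~\(k\) is odd, then all~\(h_j\) with \(j\le k+1\) and \(j\neq k\)
  are already known.  The lemma gives~\(h_k\) with
  \(\norm{h_k}\le\mu_k\) and
  \begin{equation}
    \label{eq:odd_step}
    \Bigl\lVert\sum_{j\le k+1}\partial h_j\Bigr\rVert\ge k
    \qquad\text{on }D_k.
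  \end{equation}
  Then~\eqref{eq:odd_step} also holds for even~\(k\), because the
  terms missing in~\eqref{eq:even_step} have odd indices \(k\pm1\) and
  total norm at most \(\lambda_k-k\).

  Let \(c\defeq\sum_{j\ge0}\partial h_j\).  On~\(R_k\), the terms with
  \(j\ge k\) vanish.  Since the interiors of the~\(R_k\) cover~\(R\),
  the sum is locally finite and defines a cocycle.
  By~\eqref{eq:odd_step}, \(\norm c\ge k\) on~\(D_k\).  A point
  outside~\(R_{j+1}\) lies in~\(D_k\) for some \(k\ge j\).  Hence
  \(\{\norm c<j\}\subseteq R_{j+1}\).  So~\(c\) is proper.
\end{proof}

\subsection{Cocycles in dimension zero}
\label{sec:zero_dim}

If the relations~\(R_k\) are clopen, then each stage may be treated on
its own.  The argument becomes a version of cutting and stacking in
ergodic theory, and it works for any non-compact group.

\begin{proposition}
  \label{pro:zero_dim_cocycle}
  Let \(\dim M\le0\) and let~\(G\) be a non-compact, second countable,
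  locally compact group.  There is a proper cocycle \(R\to G\).
\end{proposition}

\begin{proof}
  Choose open relations~\(R_k\) as in
  Proposition~\ref{pro:exhaustion}.  Let
  \(K_0\subseteq K_1\subseteq\dotsb\) be compact, symmetric subsets
  of~\(G\) whose interiors cover~\(G\).  Starting with \(b_0=1\), we
  construct locally constant maps \(b_k\colon M\to G\) such that
  \(b_{k+1}b_k^{-1}\) is \(R_k\)-invariant and
  \begin{equation}
    \label{eq:stacking}
    b_{k+1}(m)^{-1}b_{k+1}(m')\notin K_k
    \qquad\text{for }(m,m')\in R_{k+1}\setminus R_k.
  \end{equation}

  Let~\(b_k\) be given.  The map \(\pi\colon M\to M/R_{k+1}\) is
  locally injective, and it is open because~\(R_{k+1}\) is open.  It is
  also closed with finite fibres.  So it is a covering map with finite
  fibres, and \(\dim M/R_{k+1}\le0\) by~\ref{T:dim}.  Since~\(R_k\) is
  clopen, \ref{T:dim} gives a partition of \(M/R_{k+1}\) into clopen
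  sets~\(C\) with the following properties.  The
  preimage~\(\pi^{-1}(C)\) is a sum of finitely many copies
  \(V_1,\dotsc,V_j\) of~\(C\).  The map~\(b_k\) has a constant
  value~\(\beta_i\) on each~\(V_i\).  And there is a partition of
  \(\{1,\dotsc,j\}\) into blocks~\([i]\) such that points of \(V_i\)
  and~\(V_{i'}\) with the same image in~\(C\) are \(R_k\)-equivalent
  exactly when \([i]=[i']\).

  For each~\(C\), we choose elements \(g_{[i]}\in G\), one block after
  the other, such that
  \(\beta_i^{-1}g_{[i]}^{-1}g_{[i']}\beta_{i'}\notin K_k\) whenever
  \([i]\neq[i']\).  This is possible because each new element only has
  to avoid a compact set.  Then we let \(b_{k+1}\) be
  \(g_{[i]}\beta_i\) on~\(V_i\).

  The maps \((m,m')\mapsto b_k(m)^{-1}b_k(m')\) on~\(R_k\) extend each
  other.  So they define a locally constant cocycle~\(c\) on~\(R\).
  By~\eqref{eq:stacking}, \(c^{-1}(K_k)\subseteq R_k\).
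\end{proof}

This completes the proof of Theorem~\ref{the:realisation}.

\section{A lower bound for the dimension of the group}
\label{sec:lower_bound}

We fix \(n\ge0\) and construct an admissible space~\(Y_n\) of local
dimension at most~\(n\) that requires~\(\R^{n+1}\).  It is a quotient
of a metrisable space, in which many \(n\)-spheres accumulate at a
closed subset~\(B\).  We identify antipodal points on each sphere.
Every neighbourhood of~\(B\) will contain a whole sphere.  To keep the
quotient regular, however, antipodal points must not approach~\(B\)
simultaneously.  We reconcile these demands by a diagonal argument.

For a set~\(L\), let
\(J(L)\defeq\{te_x\mid 0\le t\le1,\ x\in L\}\subseteq\ell^1(L)\) be
the metric hedgehog with spines indexed by~\(L\).  We define sets
\(L_0,\dotsc,L_{n+1}\) recursively: \(L_j\) is the set of all
continuous functions
\[
J(L_0)\times\dotsb\times J(L_{j-1})\to(0,1],
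\]
where the empty product is a point.  Let
\(P\defeq J(L_0)\times\dotsb\times J(L_{n+1})\) with the sum metric.
We view each element of~\(L_j\) as a function on~\(P\) that depends
only on the coordinates with index less than~\(j\).  Let
\begin{align*}
  B&\defeq\Bigl\{b\in P\Bigm|\sum_j\norm{b_j}=1
     \text{ and }b_j=0\text{ for some }j\Bigr\},\\
  \Sigma&\defeq\Bigl\{(v_0,\dotsc,v_{n+1})\in\R^{n+2}\Bigm|
     \sum_jv_j=0,\ \sum_j\abs{v_j}=2\Bigr\}.
\end{align*}
The set~\(B\) is closed in~\(P\).  The space~\(\Sigma\) is an
\(n\)-sphere with the antipodal map \(v\mapsto-v\).  The positive and
negative parts~\(v^\pm\) of \(v\in\Sigma\) are probability vectors with
disjoint supports.  This model of the sphere is familiar from the
topological Radon theorem, see~\cite{Bajmoczy-Barany}.

Let \(L\defeq L_0\times\dotsb\times L_{n+1}\) and
\(\tilde Y\defeq B\sqcup(L\times\Sigma)\).  Define
\(\varphi\colon\tilde Y\to B\) and \(\delta\colon\tilde Y\to[0,1]\) by
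\(\varphi(b)\defeq b\) and \(\delta(b)\defeq0\) for \(b\in B\), and by
\[
\varphi(x,v)\defeq(v_j^+e_{x_j})_{j=0}^{n+1},\qquad
\delta(x,v)\defeq\sum_jv_j^-\,x_j\bigl(\varphi(x,v)\bigr)>0.
\]
We metrise~\(\tilde Y\) through the injection into
\(B\times\ell^1(L,\R^{n+2})\) given by \(b\mapsto(b,0)\) and
\((x,v)\mapsto\bigl(\varphi(x,v),\tfrac12\delta(x,v)\,v\,e_x\bigr)\),
using \(\ell^1\)-norms and the sum metric.  Then \(\varphi\)
and~\(\delta\) are continuous, and
\begin{equation}
  \label{eq:distance}
  \dist(m,\varphi(m))=\delta(m)\qquad\text{for all }m\in\tilde Y.
\end{equation}
Each \(\Sigma_x\defeq\{x\}\times\Sigma\) is a compact, open subset
of~\(\tilde Y\) with its usual topology.  So \(\tau(x,v)\defeq(x,-v)\)
is a homeomorphism of the open subset \(\tilde Y\setminus B\).
Let~\(Y_n\) be the quotient of~\(\tilde Y\) by the identifications
\(m\sim\tau(m)\).  The quotient map \(q\colon\tilde Y\to Y_n\) is
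open, and it is a closed embedding on~\(B\).

\begin{lemma}
  \label{lem:Yn_admissible}
  The map~\(q\) is a local homeomorphism, and~\(Y_n\) is admissible
  and of local dimension at most~\(n\).
\end{lemma}

\begin{proof}
  We claim that each point of~\(\tilde Y\) has a closed
  neighbourhood~\(V\) on which~\(q\) is a closed embedding.  For a
  point in~\(\Sigma_x\), a small closed cap will do.  Let \(b\in B\).
  Choose \(j\), \(y\in L_j\) and \(t>a>0\) with \(b_j=te_y\).  Then
  \[
  V\defeq\{m\in\tilde Y\mid\varphi(m)_j\in[a,1]e_y\}
  \]
  is a closed neighbourhood of~\(b\).  If \((x,v)\in V\), then
  \(x_j=y\) and \(v_j\ge a\).  So \((x,-v)\notin V\), and \((x,-v)\)
  belongs to the set
  \[
  Z\defeq\{m\in\tilde Y\mid\delta(m)\ge a\,y(\varphi(m))\}.
  \]
  In particular, \(q|_V\) is injective.  The set~\(Z\) is closed
  in~\(\tilde Y\) and disjoint from~\(B\).  If \(C\subseteq V\) is
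  closed, then \(\tau(C\setminus B)\) is closed in
  \(\tilde Y\setminus B\) and contained in~\(Z\), hence closed
  in~\(\tilde Y\).  So the saturation \(C\cup\tau(C\setminus B)\) is
  closed.  This proves the claim.

  Thus~\(q\) is a local homeomorphism, and each point of~\(Y_n\) has a
  closed, metrisable neighbourhood.  The image of a
  \(\sigma\)-discrete base of~\(\tilde Y\) is a point-countable base
  because~\(q\) is at most two-to-one.

  The space~\(\tilde Y\) is covered by the closed sets
  \(\{\delta\ge1/k\}\) and
  \[
  \{b\in B\mid\text{each }\norm{b_j}\text{ is }0\text{ or at least }1/k\}
  \]
  for \(k\ge1\).  These are topological sums of compact subsets of
  \(n\)-spheres and of \(n\)-simplices, respectively.  So
  \(\dim\tilde Y\le n\) by~\ref{T:dim}.
\end{proof}

\begin{lemma}
  \label{lem:spheres_accumulate}
  Every open neighbourhood~\(O\) of~\(B\) in~\(\tilde Y\)
  contains~\(\Sigma_x\) for some \(x\in L\).
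\end{lemma}

\begin{proof}
  The function \(b\mapsto\frac12\min\{1,\dist(b,\tilde Y\setminus O)\}\)
  on~\(B\) is continuous and strictly positive.  Tietze's theorem,
  applied to its logarithm, extends it to a continuous function
  \(\theta\colon P\to(0,1]\).  We choose \(x_{n+1},x_n,\dotsc,x_0\) in
  this order by
  \[
  x_j(b_0,\dotsc,b_{j-1})\defeq
  \min_{t_{j+1},\dotsc,t_{n+1}\in[0,1]}
  \theta(b_0,\dotsc,b_{j-1},0,
  t_{j+1}e_{x_{j+1}},\dotsc,t_{n+1}e_{x_{n+1}}).
  \]
  A minimum over a compact parameter space is continuous, and it is
  strictly positive here.  So \(x_j\in L_j\).

  Let \(v\in\Sigma\).  If \(v_j<0\), then \(\varphi(x,v)_j=0\) and
  hence \(x_j(\varphi(x,v))\le\theta(\varphi(x,v))\).  Since~\(v^-\)
  is a probability vector, we get
  \(\delta(x,v)\le\theta(\varphi(x,v))\).  Now~\eqref{eq:distance}
  implies \((x,v)\in O\).
\end{proof}

\begin{theorem}
  \label{the:lower_bound}
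  The space~\(Y_n\) is the orbit space of a proper action of~\(\R^d\)
  on a metrisable space if and only if \(d\ge n+1\).
\end{theorem}

\begin{proof}
  The condition is sufficient by Lemma~\ref{lem:Yn_admissible} and
  Theorem~\ref{the:realisation}.  Conversely, let~\(\R^d\) act
  properly on a metric space~\((X,\varrho)\), not necessarily by
  isometries, with orbit space projection \(p\colon X\to Y_n\).  The
  stabilisers are compact and hence trivial.  A free, proper action of
  a Lie group is a locally trivial principal bundle by the slice
  theorem of Palais~\cite{Palais}.  The pull-back of this bundle
  to~\(\tilde Y\) has a continuous section because its fibres are
  affine spaces and~\(\tilde Y\) has partitions of unity.  That is,
  there is a continuous map \(s\colon\tilde Y\to X\) with
  \(p\circ s=q\).

  We claim that~\(s\) is injective on a neighbourhood of~\(B\).  The
  argument is the one commonly used for tubular neighbourhoods.  For
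  \(b\in B\), let~\(r(b)\) be the largest number \(r\le1\) such
  that~\(q\) is injective on the open ball in~\(\tilde Y\) of
  radius~\(r\) around~\(b\).  The function~\(r\) is strictly positive
  and \(1\)-Lipschitz.  The map~\(s|_B\) is an embedding
  because~\(q|_B\) is one.  So there are \(\eta(b)>0\) such that
  \(b'\in B\) and \(\varrho(s(b),s(b'))<2\eta(b)\) imply
  \(\dist(b,b')<r(b)/4\).  Let
  \[
  O_b\defeq\{m\in\tilde Y\mid\dist(m,b)<r(b)/4,\
  \varrho(s(m),s(b))<\eta(b)\},\qquad
  O\defeq\bigcup_{b\in B}O_b.
  \]
  Let \(m\in O_b\) and \(m'\in O_{b'}\) satisfy \(s(m)=s(m')\).  We
  may assume \(\eta(b')\le\eta(b)\).  Then
  \(\varrho(s(b),s(b'))<2\eta(b)\).  So \(\dist(b,b')<r(b)/4\) and
  \(r(b')<2r(b)\).  Hence both \(m\) and~\(m'\) lie in the open ball of
  radius~\(r(b)\) around~\(b\).  Since \(q(m)=q(m')\), this gives
  \(m=m'\) as claimed.

  Lemma~\ref{lem:spheres_accumulate} provides \(x\in L\) with
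  \(\Sigma_x\subseteq O\).  For \(v\in\Sigma\), the points \(s(x,v)\)
  and~\(s(x,-v)\) are distinct and lie in the same orbit.  Let
  \(f(v)\in\R^d\) be the unique element that moves the first one to the
  second one.  The map~\(f\) is continuous by local triviality, it is
  odd, and it has no zero.  The Borsuk--Ulam theorem forces
  \(d\ge n+1\).
\end{proof}

\section{Special cases and consequences}
\label{sec:applications}

\subsection{Covering properties of orbit spaces}
\label{sec:covering_properties}

By Theorem~\ref{the:realisation}, all non-compact, second countable,
locally compact groups have the same orbit spaces of local
dimension~\(0\).  Any question about the topology of these orbit
spaces is therefore a question about point-countable bases.

For instance, every open cover of an orbit space has a point-countable
open refinement.  Example~\ref{exa:not_metacompact} shows that
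``point-countable'' cannot be improved to ``point-finite,'' let alone
to ``locally finite'' as in \cite[Conjecture~1]{Antonyan}.  An action
that realises a non-metrisable admissible space preserves no
compatible metric, since the distance between orbits would metrise the
orbit space.

\subsection{Dependence on the group}
\label{sec:dependence}

Let~\(\mathcal O_d\) be the class of orbit spaces of proper actions
of~\(\R^d\) on metrisable spaces.  So~\(\mathcal O_0\) is the class of
metrisable spaces.

\begin{corollary}
  \label{cor:hierarchy}
  There are strict inclusions
  \(\mathcal O_0\subsetneq\mathcal O_1\subsetneq\mathcal O_2
  \subsetneq\dotsb\).  The class~\(\mathcal O_d\) contains all
  admissible spaces of local dimension at most~\(n\) if and only if
  \(d>n\).
\end{corollary}

\begin{proof}
  Replacing~\(X\) by \(X\times\R\) shows that
  \(\mathcal O_d\subseteq\mathcal O_{d+1}\).  The rest follows from
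  Theorems \ref{the:realisation} and~\ref{the:lower_bound}.
\end{proof}

In particular, the last part of Theorem~\ref{the:realisation} fails
for \(n=1\) and \(G=\R\).  We may also try to form an orbit space in
stages, dividing first by a subgroup.  Metrisability may be lost at
the first stage, however that stage is chosen.

\begin{corollary}
  \label{cor:stages}
  For each \(d\ge1\), there is a free, proper action of~\(\R^d\) on a
  metrisable space~\(X\) such that \(X/V\) is non-metrisable for every
  non-zero linear subspace \(V\subseteq\R^d\).
\end{corollary}

\begin{proof}
  Let \(X\defeq X_c\) for a proper \(\R^d\)-valued cocycle~\(c\) on a
  \v{C}ech groupoid of~\(Y_{d-1}\).  Then \(X/V\) is the bundle defined
  by the image of~\(c\) in~\(\R^d/V\).  So~\(\R^d/V\) acts properly
  on~\(X/V\) with orbit space~\(Y_{d-1}\) by
  Proposition~\ref{pro:bundle}.  Since \(\dim\R^d/V<d\),
  Theorem~\ref{the:lower_bound} shows that \(X/V\) is not metrisable.
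\end{proof}

\subsection{Spaces of infinite dimension}
\label{sec:infinite_dimension}

The topological sum \(\bigsqcup_nY_n\) is admissible.  It belongs to
no~\(\mathcal O_d\) because these classes are closed under passing to
open subspaces.  The dimension restriction disappears if we allow a
structure group that is not locally compact.

\begin{corollary}
  \label{cor:Hilbert}
  The following are equivalent for a regular space~\(Y\):
  \begin{enumerate}
  \item\label{en:H_admissible} \(Y\) is locally metrisable and has a
    point-countable base;
  \item\label{en:H_principal} \(Y\) is the base of a locally trivial
    principal \(\ell^2\)-bundle with metrisable total space;
  \item\label{en:H_bundle} \(Y\) is the base of a locally trivial
    bundle with non-empty, separable fibres and metrisable total
    space.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Propositions \ref{pro:vector_cocycle} and~\ref{pro:bundle} for
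  \(H=\ell^2\) show that \ref{en:H_admissible}
  implies~\ref{en:H_principal}, which is a special case
  of~\ref{en:H_bundle}.  Assume~\ref{en:H_bundle}.  Local sections are
  embeddings into the total space, so~\(Y\) is locally metrisable.  The
  bundle projection is open, and a separable fibre meets only
  countably many members of a \(\sigma\)-discrete base of the total
  space.  So the image of such a base is a point-countable base
  for~\(Y\).
\end{proof}

\end{document}
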